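\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def \beq {\begin{equation}}
\def \eeq {\end{equation}}

\begin{document}

\title{Driving a near-extremal Kerr-Newman black hole to extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saa and Santarelli found the test particles best suited to over-spin or over-charge a near-extremal Kerr-Newman black hole. We solve their problem with backreaction included, through second order in the particle energy, for any ratio of charge to spin and any orbital inclination. No self-force has to be computed, because the final state is fixed by the first-order area of the near-horizon throat, which radiation does not affect. Let $\delta$ and $\delta'$ measure the departure from extremality before and after the capture. For an explicit combination $s$ of the constants of motion, the possible final states are exactly $\delta'>\delta-s$ if $s\le\delta$, and $\delta'\ge0$ if $s>\delta$. This sharp condition strengthens the Sorce-Wald bound for light particles, shows that the bound does not extend to heavier ones, and explains a numerical self-force result of Colleoni {\em et al}. For $s>\delta$, the threshold between capture and scattering is, at this order, an extremal black hole. We obtain in closed form the optimal particles for reaching it. The derivation is perturbative and assumes that the black hole settles down after the capture.
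\end{abstract}

\maketitle

\section{Introduction}

Attempts to remove an event horizon by feeding a black hole with charge and angular momentum are among the oldest tests of weak cosmic censorship. They fail for test particles and extremal black holes at linear order \cite{Wald}, but seem to succeed for near-extremal ones \cite{Hubeny,JS,SS}. It is now accepted that backreaction protects the horizon. Much less is known about which particles are captured once backreaction is included, and about the black holes they leave behind.

A Kerr-Newman solution with mass $M$, charge $Q\ge0$ and angular momentum $J=aM\ge0$ has a horizon, at $r_+=M+\delta$, when
\beq
\delta^2=M^2-a^2-Q^2\ge0 .
\eeq
We are interested in $\delta\ll M$, so that $a\simeq M\cos\alpha$ and $Q\simeq M\sin\alpha$ with $0\le\alpha\le\pi/2$. We write $r_0^2=M^2+a^2$ and denote the final parameters by primes. For a particle with energy $E$, axial angular momentum $L$ and charge $e$, let
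\beq
\label{px}
p=\frac{r_0^2E-aL-eQM}{M},\qquad x=\frac{2aL+eQ^3/M}{r_0^2}.
\eeq
The argument of Saa and Santarelli \cite{SS} can then be put as follows. A test particle can cross the horizon only if $p+x\delta\ge0$, and to linear order in $E$, $L$ and $e$ it leaves $\delta'^2=\delta^2+2p$. A negative $\delta'^2$ is thus possible if $x>\delta/2$, that is, if
\beq
\label{line}
2\lambda\cos\alpha+\varepsilon\sin^3\alpha>\frac{1+\cos^2\alpha}{2},
\eeq
where $\lambda=L/M\delta$ and $\varepsilon=e/\delta$. Their optimal particles minimize either $E$ or $\lambda^2+\varepsilon^2$ on this half-plane.

The neglected quadratic terms \cite{GZ} and the self-force are, however, as large as the effect itself. Sorce and Wald \cite{SW} included all second-order terms. Assuming the null energy condition and linear stability, they obtained, in our notation,
\beq
\label{sw}
\delta'^2\ge(\delta-x)^2
\eeq
up to terms of third order. Over-extremal final states have since been excluded at higher orders, given the second law \cite{Lu}, and by a trapped surface argument \cite{FYY}. These are necessary conditions, and they do not say whether a given particle is captured. For neutral equatorial orbits around a Kerr black hole, Colleoni {\em et al.} \cite{CB,CBSM} computed numerically the self-force correction to the capture threshold and found it to be just enough to prevent over-spinning. We know of no such calculation for inclined orbits or for Kerr-Newman black holes, whose gravitational and electromagnetic perturbations are coupled.

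More is known in spherical symmetry. A charged thin shell can make a Reissner-Nordstr\"om black hole extremal \cite{Boulware,FH,Pro}, and extremal black holes can lie at the threshold of collapse \cite{KU,East}. Turiaci and Wu \cite{TW} recently described the shell process in Jackiw-Teitelboim gravity, and argued that it carries over to Kerr with a rapidly rotating partial wave of the graviton in the role of the shell. Their approach is the closest to ours.

Our aim is to solve the capture problem, with backreaction, for a point particle on an arbitrary orbit around any near-extremal Kerr-Newman black hole. Let $\mu$ be the rest mass, $P_\theta$ the polar momentum, and
\beq
\label{K}
K=P_\theta^2+\left(\frac{L}{\sin\theta}-aE\sin\theta\right)^2+\mu^2a^2\cos^2\theta
\eeq
the Carter constant \cite{Carter}. Define
\beq
\label{ms}
m=\sqrt{\mu^2+K/M^2},\qquad s=\sqrt{x^2-m^2}.
\eeq
Under the perturbative hypotheses stated in the next section, we show that through second order
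\beq
\label{final}
\delta'^2=\delta^2+2p+s^2,
\eeq
with $p$ measured when the particle is near the horizon, and that the particle is captured {\em if and only if}
\beq
\label{main}
\delta'^2\ge0\quad\text{and}\quad\delta'>\delta-s .
\eeq
We impose no symmetry on the perturbation and discard no radiative modes. By (\ref{main}), the horizon is never destroyed, but it can be made extremal, at this order, precisely when $s>\delta$. This condition takes the place of (\ref{line}), and we solve both optimization problems of \cite{SS} for it. We then show that the relevant particles can be thrown from infinity, and check (\ref{main}) against the numerical result of \cite{CBSM} and against an exact solution.

\section{Backreaction on near-extremal Kerr-Newman black holes}

Consider a family of experiments labeled by a small parameter $\eta$, with $M$ and $\alpha$ fixed. At leading order, $\delta$, $\mu$, $E$, $e$, $L$ and $\sqrt K$ are proportional to $\eta$, and $p$ is proportional to $\eta^2$. This is the regime of \cite{Hubeny,JS,SS}. A particle with $p$ of order $\eta$ either misses the black hole or leaves $\delta'^2\simeq2p\gg\delta^2$. We call the particle admissible if
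\beq
\label{adm}
E\ge\mu>0,\qquad x>m .
\eeq
Apart from the borderline case $x=m$, these are the particles that arrive from infinity, as we will see in Section \ref{inf}.

In Boyer-Lindquist coordinates, set $r=M+y$, $t=r_0^2\tau$ and $\phi=\varphi+a\tau$, and let $\eta\to0$ with $y/\eta$ and $\eta\tau$ fixed. After removal of the pure gauge term $-QM\,d\tau$, the metric and the potential tend to those of the throat \cite{BH},
\begin{eqnarray}
\label{g0}
g_0&=&\Gamma\,(q+d\theta^2)+\frac{r_0^4\sin^2\theta}{\Gamma}\,\omega^2,\\
\label{A0}
A_0&=&\frac{QMa\sin^2\theta}{\Gamma}\,\omega+\frac{Q^3}{r_0^2}\,y\,d\tau,
\end{eqnarray}
where $\Gamma=M^2+a^2\cos^2\theta$, $\omega=d\varphi+(2aM/r_0^2)\,y\,d\tau$, and
\beq
q=-(y^2-\delta^2)\,d\tau^2+\frac{dy^2}{y^2-\delta^2}.
\eeq
For every $\delta$, $q$ is the metric of two-dimensional anti-de Sitter space (AdS$_2$) with unit radius, and we continue it across $y=\delta$. The throat consists of one sphere $S_z$, of area $4\pi r_0^2$, over each point $z$ of AdS$_2$. The value of $\delta$ is recorded only in the function $y$, which obeys
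\beq
\label{y}
\nabla_i\nabla_jy=q_{ij}\,y,\qquad y^2-|\nabla y|^2=\delta^2 .
\eeq
From now on, $\nabla$ and all scalar products refer to $q$.

Let $P_a$ be the canonical momentum of the particle in the fields (\ref{g0}) and (\ref{A0}), so that $P_\varphi=L$ and $P_\tau=-Mp$. On vectors orthogonal to the spheres, the kinetic momentum $P-eA_0$ has components
\beq
\Pi_\tau=-M(p+xy),\qquad \Pi_y=P_y .
\eeq
The mass shell condition, multiplied by $\Gamma$, separates as
\beq
q^{ij}\Pi_i\Pi_j+K+\mu^2M^2=0,
\eeq
where $K$ is (\ref{K}) with the leading value $E=(aL+eQM)/r_0^2$. Hence the orbit projects onto a timelike curve $\gamma$ of AdS$_2$, with $\Pi=Mm\,u$ and $u$ the unit tangent. The outward unit normal $n$ satisfies $n\cdot\nabla y=-u_\tau$, and so
\beq
\label{orbit}
n\cdot\nabla y=\frac{p+xy}{m},\qquad \nabla_uu=\frac{x}{m}\,n .
\eeq
The second relation follows by differentiating the first along $\gamma$ and using (\ref{y}).

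We treat backreaction under the following hypotheses.

(i) In the scaled coordinates, the exact metric and Maxwell field are $g_0+h+o(\eta)$ and $dA_0+f+o(\eta)$, with two derivatives, on compact sets that avoid the particle. The $O(\eta)$ fields $h$ and $f$ solve the linearized Einstein-Maxwell equations with a point source on the orbit (\ref{orbit}). This is the usual first-order description of a small body \cite{GW}. It is needed in a connected region on each side of $\gamma$, and only until the particle leaves the throat or has crossed the new horizon.

(ii) In some open set on the inner side of $\gamma$, before the influence of the particle arrives, $h$ is the $O(\eta)$ term of the initial Kerr-Newman metric.

(iii) If the particle does not come back, the fields on the outer side approach at late times, with two derivatives and up to gauge, those of a Kerr-Newman solution with parameters $(M',J',Q')$. We do not presuppose the sign of $\delta'^2$. This is the analog of the stability assumption of \cite{SW}.

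Nothing else is required of $h$ and $f$, which contain the self-field of the particle and all its radiation.

\subsection{The area of the throat}

Let ${\cal A}(z)$ be the area of $S_z$ in the metric $g_0+h$, to first order. We will show that it obeys a closed equation.

Take a null geodesic of AdS$_2$, with affine parameter $v$ and tangent $\ell$. Its lifts with $d\theta=\omega=0$ are the orbits with $\mu=e=L=K=0$, and $v$ is affine for them because $\Gamma$ is constant along each one. They are normal to the spheres and carry one sphere onto the next by a rigid rotation in $\varphi$. Their expansion $\Theta$ and shear $\sigma$ therefore vanish in $g_0$. This holds for both null directions, so each $S_z$ is an extremal surface of $g_0$, and an $O(\eta)$ displacement changes its area only by $O(\eta^2)$. In particular, ${\cal A}$ is gauge invariant. We also see from (\ref{A0}) that $dA_0(\ell,\cdot)$ vanishes on vectors tangent to the spheres.

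Suppose for the moment that $h$ and $f$ are smooth, with matter source $T_{ab}$. Launch the normal null geodesics of $g_0+h$ from one of the spheres. Their cuts of constant $v$ are $O(\eta)$ displacements of the spheres $S_{z(v)}$, and thus have area ${\cal A}(z(v))+O(\eta^2)$. In the Raychaudhuri equation
\beq
\frac{d\Theta}{dv}=-\frac{\Theta^2}{2}-|\sigma|^2-R_{ab}\ell^a\ell^b ,
\eeq
the first two terms on the right are $O(\eta^2)$. So is the Maxwell part of $R_{ab}\ell^a\ell^b$, which is quadratic in the components of $F(\ell,\cdot)$ tangent to the cut. The second derivative of the area is $\oint(d\Theta/dv+\Theta^2)\,dA$. Therefore
\beq
\label{area}
\ell^i\ell^j\nabla_i\nabla_j{\cal A}=-8\pi\oint_{S_z}T_{ab}\ell^a\ell^b\,dA
\eeq
for every null $\ell$ at every point $z$. As a linear identity implied by the linearized field equations, (\ref{area}) holds also for distributional sources.

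This calculation is the one behind the physical process version of the first law \cite{GaoWald}. What is special in the throat is that it applies on all null lines of AdS$_2$ at once. The result is the constraint equation of Jackiw-Teitelboim gravity \cite{AP,MSY}, which is known to govern a particular mode of the throat that encodes the departure from extremality \cite{CG,HLP}. The derivation above shows that it holds, with its source, for the area in an arbitrary perturbation.

Away from $\gamma$, (\ref{area}) says that $\nabla_i\nabla_j{\cal A}=q_{ij}\chi$ for some function $\chi$. Taking the divergence, and using that the Ricci tensor of $q$ is $-q_{ij}$, we find $\nabla_i\chi=2\nabla_i\chi-\nabla_i{\cal A}$. Hence ${\cal A}-\chi$ is constant on each side of $\gamma$. On the outer side we can thus write
\beq
\label{out}
{\cal A}_{\rm out}=C'+8\pi My',\qquad\nabla_i\nabla_jy'=q_{ij}\,y',
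\eeq
with $C'$ constant. Differentiation shows that
\beq
\label{D}
D=y'^2-|\nabla y'|^2
\eeq
is constant too. A solution $y'$ is determined by its value and gradient at one point, and it extends to all of AdS$_2$.

In the initial Kerr-Newman metric, a sphere of constant $t$ and $r$ has area element
\[
\left[(r^2+a^2)^2-(y^2-\delta^2)a^2\sin^2\theta\right]^{1/2}\sin\theta\,d\theta\,d\phi .
\]
Hypothesis (ii) then gives, on the whole inner side,
\beq
\label{in}
{\cal A}_{\rm in}=4\pi r_0^2+8\pi My .
\eeq
The same calculation applies to the final solution. Under (iii), $y'$ and its gradient approach $r-M'$ and its gradient at late times. Since $D$ is constant, comparison with (\ref{y}) gives
\beq
\label{Ddelta}
\delta'^2=D+o(\eta^2).
\eeq
The excess of $M'$ over the extremal mass for $J'$ and $Q'$ is $M\delta'^2/2r_0^2+O(\eta^3)$. A first-order calculation in the throat thus fixes this excess at second order, where the self-force enters.

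It remains to match (\ref{out}) to (\ref{in}). For a point particle, the integral of $T_{ab}\ell^a\ell^b\,dA\,dv$ over a null hypersurface that it crosses is $-\Pi\cdot\ell$. For $\ell_\pm=u\pm n$ this equals $Mm$. Along both null lines, then, ${\cal A}$ is continuous and its slope drops by $8\pi Mm$ at $\gamma$. The line $\ell_+$ crosses $\gamma$ outwards and $\ell_-$ crosses it inwards. The function $W=({\cal A}_{\rm out}-{\cal A}_{\rm in})/8\pi M$ therefore satisfies
\beq
\label{W}
W=0,\qquad u\cdot\nabla W=0,\qquad n\cdot\nabla W=-m
\eeq
on $\gamma$. Moreover, $\nabla_i\nabla_jW=q_{ij}(y'-y)$. Denoting by a dot the derivative along $u$, we obtain from (\ref{orbit})
\beq
0=\ddot W=-(y'-y)+\frac{x}{m}\,n\cdot\nabla W .
\eeq
Together with (\ref{W}), this gives on $\gamma$
\beq
\label{jump}
y'=y-x,\qquad n\cdot\nabla y'=\frac{p+xy}{m}-m .
\eeq
As a check, the continuity of ${\cal A}$ now requires $C'-4\pi r_0^2=8\pi Mx$. This is indeed the first-order change of the extremal area $4\pi\sqrt{4J^2+Q^4}$ when $L$ and $e$ are added.

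We can now evaluate (\ref{D}) on $\gamma$. Using $\dot y'=\dot y$ and (\ref{y}),
\begin{eqnarray}
\label{Dp}
D&=&(y-x)^2+\dot y^2-\left(\frac{p+xy}{m}-m\right)^2\nonumber\\
&=&\delta^2-2xy+x^2+2(p+xy)-m^2\nonumber\\
&=&\delta^2+2p+s^2 .
\end{eqnarray}
In view of (\ref{Ddelta}), this establishes (\ref{final}).

\subsection{Capturing the particle}

The asymptotically flat region is attached to the outer side of $\gamma$, at large $y'$. The fate of the particle is therefore decided by $y'$, and not by $y$. If $D\ge0$, the outer geometry has a horizon on the null line $y'=\sqrt D$. If $D<0$, the gradient of $y'$ is everywhere spacelike and there is no horizon. From (\ref{D}) and (\ref{jump}), the radial motion obeys
\beq
\label{rad}
m^2\dot y'^2=(p'+xy')^2-m^2(y'^2-D),
\eeq
where
\beq
\label{pp}
p'=p+s^2=\frac{D+s^2-\delta^2}{2}.
\eeq
The right-hand side of (\ref{rad}) is a quadratic with leading coefficient $s^2>0$, and the particle comes in from $y'=+\infty$.

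Suppose first that $D<0$. The quadratic is negative at $y'=-p'/x$, so it has two simple zeros. The particle turns at the larger one and leaves the throat. Every particle that would make the black hole over-extremal is thus sent back.

Suppose next that $D\ge0$. For $y'>\sqrt D$, the quadratic is the product of the two factors $p'+xy'\mp m\sqrt{y'^2-D}$. The smaller one is convex and is positive for large $y'$. Its infimum, reached at $y'=x\sqrt D/s$, is
\beq
\label{infimum}
p'+s\sqrt D=\frac{(\sqrt D+s)^2-\delta^2}{2}.
\eeq
If (\ref{infimum}) is positive, there is no turning point outside the horizon, and the particle crosses it with $m|\dot y'|=p'+x\sqrt D>0$. If it is negative, there is a simple turning point outside the horizon and the particle leaves. If it vanishes, the particle tends to an unstable orbit of constant radius, which merges with the horizon when $s=\delta$. The particle is therefore captured if and only if $D\ge0$ and $\sqrt D+s>\delta$, which is (\ref{main}). In both cases of escape, (\ref{Dp}) gives $p<-s\delta$, and the same argument applied to $y$ shows that the particle stays outside the old horizon as well.

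For $D>0$, the capture can be confirmed without hypothesis (iii). Just after the crossing, the points $z$ next to $\gamma$ on the outer side have $|y'|<\sqrt D$. There $\nabla y'$ is timelike and $y'$ decreases to the future. The first-order null expansions of $S_z$ then obey
\beq
\label{mean}
\oint_{S_z}\Theta_\pm\,dA=\ell_\pm\cdot\nabla{\cal A}<0 .
\eeq
Displace $S_z$ by $\psi_+\ell_++\psi_-\ell_-$, with $\psi_\pm=O(\eta)$. Since $\Theta$, $\sigma$ and $R_{ab}\ell^a\ell^b$ vanish in $g_0$, the change in $\Theta_\pm$ is ${\cal L}_\pm\psi_\mp$, where ${\cal L}_\pm$ is a second-order elliptic operator on the sphere \cite{AMS}. Constants lie in its kernel, because they carry $S_z$ to another sphere of the family. By the maximum principle they are the whole kernel, so the range has codimension one. A displacement is a gauge transformation and cannot alter (\ref{mean}). The range thus consists exactly of the functions with zero mean, and we can make both $\Theta_\pm$ constant, hence negative. For small $\eta$, the particle is surrounded by closed trapped surfaces of the exact metric.

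The capture threshold has two branches, which meet at $s=\delta$:
\beq
\label{thr}
p_{\rm c}=\begin{cases}-s\delta, & s\le\delta,\\ -(s^2+\delta^2)/2, & s\ge\delta.\end{cases}
\eeq
On the first branch, the threshold orbit whirls around the black hole, and captures close to it leave $\delta'$ close to $\delta-s$. On the second, the threshold orbit plunges and leaves $\delta'=0$.

\subsection{Optimal particles}

We now look for the smallest admissible particle with $s>\delta$. Only leading-order quantities enter, so in this subsection we set $M=1$, $a=\cos\alpha$, $Q=\sin\alpha$ and $(1+a^2)E=aL+eQ$. In terms of
\beq
w=L-aE=\frac{L-aQe}{1+a^2},
\eeq
we have $E=aw+eQ$ and $x=E+aw$. If $w\ge0$, then $L/\sin\theta-aE\sin\theta\ge w$, and (\ref{K}) gives
\beq
\label{sb}
s^2\le x^2-w^2-\mu^2 ,
\eeq
with equality for equatorial orbits. If $w<0$, we will only need $s<x$.

Let us first minimize the energy. For $Q>0$,
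\beq
x^2-w^2=\frac{E^2}{Q^2}-\left(Qw-\frac{aE}{Q}\right)^2 .
\eeq
Hence $s<E/Q$ when $w\ge0$. The same is true when $w<0$, since then $s<x\le E$. Extremality thus requires
\beq
\label{Eopt}
E>\delta\sin\alpha .
\eeq
This bound is sharp. It is approached by equatorial particles with $w=aE/Q^2$ and $\mu/E\to0$, for which
\beq
\label{Eopt2}
\lambda\to(1+\sin^2\alpha)\cot\alpha,\qquad\varepsilon\to1-\cot^2\alpha .
\eeq
The linear analysis of \cite{SS} favors neutral particles for every $\alpha$. With backreaction, the cheapest particle is neutral only at $\alpha=\pi/4$, and for $a>Q$ its charge is {\em opposite} to that of the black hole. The values (\ref{Eopt2}) diverge as $\alpha\to0$, and the Kerr case must be treated separately. There $w=E$, so $s^2\le3E^2-\mu^2$ and the sharp bound is $E>\delta/\sqrt3$. A finite sequence of admissible particles, captured one after another, cannot lower the total energy, because each capture reduces $\delta$ by less than its own $s$.

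Let us now minimize $\lambda^2+\varepsilon^2$. By (\ref{sb}), the region in which extremality can be reached is given, for $w\ge0$, by
\begin{multline}
\label{hyp}
(2\lambda\cos\alpha+\varepsilon\sin^3\alpha)^2-(\lambda-\varepsilon\sin\alpha\cos\alpha)^2\\
>(1+\cos^2\alpha)^2
\end{multline}
and $E>0$. For $Q>0$, the straight line in (\ref{line}) has become a hyperbola. The quadratic form on the left has matrix
\beq
\begin{pmatrix}4a^2-1&aQ(1+2Q^2)\\ aQ(1+2Q^2)&Q^6-a^2Q^2\end{pmatrix},
\eeq
with trace $b=a^4(4-a^2)$ and determinant $-Q^2(1+a^2)^2$. Its only positive eigenvalue is
\beq
\nu=\frac{b+\sqrt{b^2+4Q^2(1+a^2)^2}}{2}.
\eeq
It follows that
\beq
\label{norm}
\lambda^2+\varepsilon^2>\frac{(1+\cos^2\alpha)^2}{\nu},
\eeq
and the infimum is approached along the eigenvector
\beq
\label{opt}
\frac{\varepsilon}{\lambda}=\frac{\nu+1-4\cos^2\alpha}{\sin\alpha\cos\alpha\,(1+2\sin^2\alpha)} .
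\eeq

Two points remain to be checked. The first is that this direction is allowed. The off-diagonal entry of the matrix is non-negative, so we can take $\lambda,\varepsilon\ge0$, which gives $E>0$ and $x>0$. The condition $w\ge0$ amounts to $\nu\le2(1+a^2)$. It holds because the characteristic polynomial takes at $2(1+a^2)$ the positive value $(1+a^2)(3+4a^2-7a^4+2a^6)$. The second point is that nothing is gained with $w<0$. On the circle $L^2+e^2=1$, the linear function $x$ has its only local maximum in the direction $(2a,Q^3)$, where $w\propto a(2-Q^4)\ge0$. Its maximum on the half circle $w\le0$ is therefore taken at $w=0$, where $x^2=x^2-w^2\le\nu/(1+a^2)^2$. Since $s<x$, the bound (\ref{norm}) holds for all admissible particles.

For a Kerr black hole, the optimum is $\varepsilon=0$, $\lambda=2/\sqrt3$. For a Reissner-Nordstr\"om black hole, it is $\lambda=0$, $\varepsilon=1$. The nonzero value obtained from (\ref{line}) is $1/2$ in both cases.

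\section{Particles coming from infinity}
\label{inf}

Outside the throat, the particle follows at leading order a test orbit of the initial black hole. Its radial motion is confined to the region where \cite{Carter}
\begin{eqnarray}
{\cal P}&=&E(r^2+a^2)-aL-eQr>0,\\
R&=&{\cal P}^2-(y^2-\delta^2)(\mu^2r^2+K)\ge0 ,
\end{eqnarray}
and the turning points are the zeros of $R$. For $p=O(\eta^2)$ and $y=r-M$ of order $M$, we have ${\cal P}=y(Ey+Mx)+O(\eta^2)$, and hence
\beq
\label{far}
\frac{R}{y^2}=(E^2-\mu^2)y^2+2M(Ex-\mu^2)y+M^2(x^2-m^2)
\eeq
up to $O(\eta^3)$. A particle that travels from infinity down to $y\ll M$ must therefore have $E\ge\mu$ and $x\ge m$. Conversely, (\ref{adm}) implies $Ex>\mu m\ge\mu^2$, so that (\ref{far}) is positive for all $y>0$. Every admissible particle reaches the throat, whatever its inclination, and no device is needed to lower it.

The self-force acts during the approach, so $p$ in the throat differs from its value at infinity. As in \cite{CB,CBSM}, we take this difference to be an $O(\eta^2)$ shift determined by the limiting orbit. Its value is not needed. Changing the energy at infinity by $O(\eta^2)$ then sets $p/\eta^2$ to any desired value without changing $s$ at leading order, and every final state allowed by (\ref{main}) is realized. This additional assumption is used only for the last statement, and not for (\ref{final}) or (\ref{main}).

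Two examples provide independent checks. The first is a neutral equatorial particle around a Kerr black hole, for which $s^2=3E^2-\mu^2$. For orbits that skim the unstable circular orbit, the self-force analysis leading to Eq.~(13) of \cite{CBSM} gives, in our notation,
\beq
\delta'^2=\delta^2-2s\delta+2(E^2-\mu^2c).
\eeq
Here $c$ is the rescaled conservative correction to the critical angular momentum, called $\delta\breve{\sf L}^{\rm cons}_c$ there. On the first branch of (\ref{thr}) we have $\delta'^2=(\delta-s)^2$, and so
\beq
c=\frac12\left(1-\frac{E^2}{\mu^2}\right).
\eeq
This is the value that saturates the censorship condition of \cite{CBSM}, their Eq.~(15), and it is the value they found numerically. Our derivation obtains it analytically and extends it to inclined orbits and to charged particles and black holes.

It also shows that the circular orbit marks the threshold only for $s<\delta$. That orbit has $p=-s\delta$ and $y=x\delta/s$. For $s>\delta$ this means $\delta'=s-\delta$ and
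\beq
y'=-\frac{x}{s}\,\delta'<-\delta' .
\eeq
The orbit then lies behind both horizons of the final black hole, and the particle is swallowed before it meets the potential barrier.

The second example is exact. Let a spherical dust shell of rest mass $\mu$ and energy $E=M'-M>\mu$ fall from infinity onto a Reissner-Nordstr\"om black hole. With $y=r-M$, $y'=r-M'$, and $U$ the derivative of $r$ with respect to proper time, the junction condition is \cite{Boulware}
\beq
\sqrt{y^2-\delta^2+r^2U^2}-\sqrt{y'^2-\delta'^2+r^2U^2}=\mu ,
\eeq
where the roots carry signs. Squaring twice and using $y=y'+E$, we obtain
\beq
\mu^2r^2U^2=(p'+Ey')^2-\mu^2(y'^2-\delta'^2),
\eeq
with $2p'=\delta'^2+E^2-\mu^2-\delta^2$. These are (\ref{rad}) and (\ref{pp}) with $x=E$ and $m=\mu$. For shells, (\ref{main}) thus holds without any approximation, with $s^2=E^2-\mu^2$. At $\delta'=0$ it reduces to Pr\'oszy\'nski's condition for a shell to cross an extremal horizon \cite{Pro,TW}.

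\section{Final remarks}

We have determined, with backreaction, which particles from infinity a near-extremal Kerr-Newman black hole captures and what it becomes. It is instructive to compare (\ref{main}) with the Sorce-Wald bound (\ref{sw}). For $x\le\delta$, our condition is strictly stronger, because $s<x$. In particular, it settles the marginal case $x=\delta$, in which (\ref{sw}) leaves the outcome to higher orders: the black hole stays subextremal, with $\delta'>\delta-\sqrt{\delta^2-m^2}$.

For $s>\delta$, on the other hand, (\ref{main}) allows $\delta'=0$ although $x>\delta$, and (\ref{sw}) fails. The shell with $\mu=\delta$, $E=3\delta$ and $Q'=M'$ is an exact example. It is captured and leaves $\delta'^2=0$, while $(\delta-x)^2\simeq4\delta^2$. This does not conflict with an expansion about a fixed black hole, which is how (\ref{sw}) is derived, but it shows that the remainder is not uniformly of third order when the perturbation is comparable to $\delta$. The reason can be read off from (\ref{jump}). Where the particle meets the old horizon $y=\delta$, one has $y'=\delta-x$. The inequality (\ref{sw}) says that this point lies between the two new horizons, and a particle can enter the new black hole without that being the case. The conclusion of \cite{SW} that no naked singularity forms is unaffected.

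The two branches of (\ref{thr}) resemble those found by East \cite{East} in the spherical collapse of charged matter, where a threshold of stationary solutions ends at a critical point and continues as a threshold of extremal black holes. Extremal thresholds have been conjectured to occur also for rotating black holes \cite{AKU}, and extremal Kerr horizons have recently been constructed by characteristic gluing \cite{Czimek}. Our result supports the conjecture in a simple setting, the encounter of a black hole with a small body.

As an illustration, take the example of \cite{SS}, a Kerr black hole with $M=10^8M_\odot$ and $\delta/M=10^{-5}$. A body with $L/M^2=10^{-5}$ has $x=\delta$, the marginal case of (\ref{sw}). Since $s<\sqrt3\,\delta/2$, its capture leaves $\delta'>0.13\,\delta$. A compact body falling from rest at infinity in the equatorial plane has $s=\sqrt2\,\mu$. If $\mu$ exceeds about $710\,M_\odot$, its marginal capture makes the black hole extremal at the order considered here.

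These results have the usual limits of a perturbative calculation. Hypotheses (i)--(iii) have not been derived from the initial value problem. The final $\delta'^2$ is fixed only up to $o(\eta^2)$, so we have not shown that exact extremality is reached, except for shells. The limit $\eta\to0$ is taken at fixed $\mu/E$ and $p/\eta^2$. The optimal values are therefore infima, and we do not cover orbits tuned so finely to the first branch of (\ref{thr}) that they whirl for a radiation reaction time \cite{CBSM}.

\end{document}
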